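\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}
\usepackage{mathpazo}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Known Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbf{Z}}
\DeclareMathOperator{\HH}{H}
\def\RH{\widetilde{\HH}}
\DeclareMathOperator{\MCG}{Mod}
\def\CC{\mathscr{C}}
\def\AC{\mathscr{A}}
\def\XX{\mathfrak{X}}

\title{A short proof that the finite rigid sphere\\ generates the homology of the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Birman, Broaddus and Menasco showed that, for the sphere with $n\geq5$ marked points, the finite rigid set of Aramayona and Leininger generates the reduced homology of the curve complex as a module over the mapping class group. We give a short elementary proof by induction on $n$. It rests on one move, pushing a curve across a marked point, and it needs neither the arc complex nor any prior knowledge of the homotopy type of the curve complex. We also shorten the proof of their companion theorem, which exhibits in higher genus a generating sphere that is not rigid.
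\end{abstract}

\section{Introduction and Statement of Results}

Write $\Sigma_g^n$ for a closed oriented surface of genus $g$ carrying $n$ marked points, and $\MCG(\Sigma_g^n)$ for its mapping class group, whose elements may permute the marked points. A simple closed curve missing the marked points is \emph{essential} if it bounds no disk with fewer than two of them. The \emph{curve complex} $\CC(\Sigma_g^n)$ has the isotopy classes of essential curves as vertices, and a set of vertices spans a simplex when the curves can be drawn disjointly. We use this definition in low complexity too. Homology has coefficients in $\Z$ unless we say otherwise.

Two kinds of finite subcomplex of the curve complex concern us. A subcomplex is \emph{rigid} if each simplicial injection of it into the curve complex is induced by a homeomorphism of the surface. Aramayona and Leininger \cite{AL} constructed finite rigid sets $\XX(\Sigma_g^n)$. The other kind are spheres that carry homology. Harer \cite{Harer} showed that the reduced homology of the curve complex lies in a single degree and is the virtual dualizing module of the mapping class group. For $g\ge1$ and $n\le1$, Broaddus \cite{Broaddus} showed that one sphere generates this module.

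In genus zero $\XX$ is itself a sphere, and \cite[Question 2]{AL} asks whether it is homologically non-trivial. Birman, Broaddus and Menasco answered this with the following theorem, which is our main subject.

\begin{theorem}[{\cite[Theorem 1]{BBM}}]\label{thm:zero}
Let $n\geq5$. The finite rigid set $\XX(\Sigma_0^n)$ coincides with the $(n-4)$-sphere $X(\Sigma_0^n)$ of \cite{BBM}. Its class is non-trivial, and it generates $\RH_*(\CC(\Sigma_0^n))$ as a $\MCG(\Sigma_0^n)$-module.
\end{theorem}

The proof in \cite{BBM} uses the contractibility of the arc complex, Harer's equivalence between the arc complex at infinity and the curve complex, and Harer's sphericity and duality theorems. It derives a presentation of the homology, rewrites the generators, and then identifies the resulting sphere by a homotopy and a degree computation. We need none of these steps. Beyond basic topology, our only input is that the non-crossing diagonals of a polygon form a sphere.

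The idea is to add one marked point $p$ at a time. The new homology is a sum of copies of the old one, indexed by arcs issuing from $p$. A translate of $\XX$ involves just two of these copies, so it behaves like an edge joining two arcs, and the theorem reduces to the connectivity of a graph.

The decomposition into copies is known. It goes back to Harer \cite{Harer}, and appears in Looijenga \cite[Corollary 2.4]{Looijenga} and in Brendle, Broaddus and Putman \cite[Theorem B and Corollary C]{BBP}. We prove the form we need in Lemma~\ref{lem:flow}, by the surgery method of Hatcher \cite{Hatcher} as used by Hatcher and Vogtmann \cite[Proposition 4.7]{HV}. Our contribution is the computation of the rigid sphere in this decomposition (Lemma~\ref{lem:edge}) and the connectivity argument (Proposition~\ref{prop:span}).

We also reprove the second theorem of \cite{BBM}. It concerns a sphere $X(\Sigma_g^n)$ whose definition is recalled in \S\ref{sec:sphere}.

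\begin{theorem}[{\cite[Theorem 2]{BBM}}]\label{thm:higher}
Let $g\geq3$ and $n\in\{0,1\}$, or let $(g,n)=(2,1)$. Then the $(2g-2)$-sphere $X(\Sigma_g^n)$
(i) has a non-trivial class, which generates $\RH_*(\CC(\Sigma_g^n))$ as a $\MCG(\Sigma_g^n)$-module,
(ii) is a proper subset of $\XX(\Sigma_g^n)$, and
(iii) is not rigid.
\end{theorem}

For this theorem we keep the outline of \cite{BBM}, including the appeal to Harer's work and the two maps that violate rigidity. The saving is that a short carrier argument replaces the explicit homotopies and the degree computation. We include a proof of the generation theorem of \cite{Broaddus} in the form we need, following the reduction given there. Irmer \cite{Irmer} treats such spheres on closed surfaces differently, using length functions on Teichm\"uller space.

The background is collected in \S\ref{sec:back}. Theorem~\ref{thm:zero} is proved in \S\ref{sec:zero}, which depends only on \S\ref{sec:assoc}. Theorem~\ref{thm:higher} is proved in \S\ref{sec:higher}.

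\section{Background}\label{sec:back}

\subsection{The associahedron and the rigid sphere}\label{sec:assoc}

Let $\Delta_m$ be the simplicial complex whose simplices are the sets of pairwise non-crossing diagonals of a convex $m$-gon. It is dual to the boundary of an associahedron.

\begin{fact}[\cite{Lee}]\label{fact:lee}
For $m\geq4$ the complex $\Delta_m$ is a sphere of dimension $m-4$.
\end{fact}

We regard the empty complex $\Delta_3$ as a sphere of dimension $-1$. Its reduced homology is $\Z$ in degree $-1$, generated by the empty simplex.

Let $n\geq3$. An \emph{equator} of $\Sigma_0^n$ is a simple closed curve $P$ through all the marked points. These points divide $P$ into $n$ \emph{sides}. Each pair of non-adjacent sides determines an essential curve, unique up to isotopy, that crosses $P$ once in each of the two sides and nowhere else. If two such pairs alternate around $P$, the two curves partition the marked points in crossing ways and so must intersect. Otherwise they can be drawn disjointly. These curves therefore span a subcomplex $X_P\cong\Delta_n$ of $\CC(\Sigma_0^n)$. Its fundamental cycle gives a class $[X_P]\in\RH_{n-4}(\CC(\Sigma_0^n))$, defined up to sign.

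The rigid set $\XX(\Sigma_0^n)$ is by definition $X_P$, where the sphere is the double of an $n$-gon and $P$ is the boundary of that $n$-gon \cite[\S3]{AL}.

\subsection{Tools needed only in positive genus}\label{sec:tools}

Let $g\geq2$. An \emph{arc} in $\Sigma_g^1$ is a simple loop based at the marked point that bounds no disk. An \emph{arc system} is a non-empty set of isotopy classes of arcs that can be drawn disjointly away from the marked point. The arc systems are the simplices of the \emph{arc complex} $\AC$. A system \emph{fills} if all its complementary regions are disks, and the non-filling systems form a subcomplex $\AC_\infty$. We write $N(\alpha)$ for a closed regular neighborhood of an arc system $\alpha$.

\begin{fact}[Harer]\label{fact:harer}
Let $g\geq2$.
\begin{enumerate}
\item[(a)] $\AC$ is contractible (see \cite{Hatcher}).
\item[(b)] Send each non-filling system $\alpha$ to the barycenter of the simplex formed by the essential boundary curves of $N(\alpha)$, and extend linearly over the barycentric subdivision. The resulting equivariant map $\Phi:\AC_\infty\to\CC(\Sigma_g^1)$ is a homotopy equivalence \cite[Theorem 3.4]{Harer}.
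\item[(c)] Forgetting the marked point is a homotopy equivalence $\CC(\Sigma_g^1)\to\CC(\Sigma_g^0)$ \cite[Lemma 3.6]{Harer}.
\item[(d)] Both curve complexes are homotopy equivalent to an infinite wedge of $(2g-2)$-spheres (\cite[Theorem 3.5]{Harer} and \cite[Theorem 1.4]{IJ}).
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 10.1 and Theorem 10.5]{Bjorner}}]\label{fact:top}
\leavevmode
\begin{enumerate}
\item[(a)] (Carrier lemma.) Assign to each simplex $\sigma$ of a complex $D$ a contractible subcomplex $K(\sigma)$ of a complex $K$, so that $K(\tau)\subset K(\sigma)$ whenever $\tau\subset\sigma$. Any two maps $D\to K$ that send each $\sigma$ into $K(\sigma)$ are homotopic.
\item[(b)] (Quillen's fiber lemma.) An order-preserving map of posets $u:E\to F$ is a homotopy equivalence if $u^{-1}(F_{\leq y})$ is contractible for every $y\in F$.
\end{enumerate}
\end{fact}

\section{Generating spheres for the surfaces $\Sigma_0^n$}\label{sec:zero}

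Put $\CC_n=\CC(\Sigma_0^n)$. Fix $n\geq3$, let $V$ be the set of marked points of $\Sigma_0^n$, and form $\Sigma_0^{n+1}$ by marking one more point $p$.

\subsection{Forgetting a marked point}

A \emph{$p$-arc} is an embedded arc from $p$ to a point of $V$ whose interior misses $V$. The boundary of a regular neighborhood of a $p$-arc is an essential curve in $\Sigma_0^{n+1}$, which we say \emph{surrounds} the arc. Let $A$ be the set of vertices of $\CC_{n+1}$ obtained in this way. We record three simple facts.
\begin{enumerate}
\item[(A1)] A vertex of $\CC_{n+1}$ stays essential when $p$ is forgotten exactly when it is not in $A$.
\item[(A2)] No two vertices of $A$ are adjacent. Indeed, two disjoint curves in $A$ bound twice-marked disks that both contain $p$. These disks cannot cover the sphere, as $n+1\geq4$. So they are nested, and the curves are isotopic.
\item[(A3)] For $b\in A$, forgetting $p$ maps the link of $b$ isomorphically onto $\CC_n$. Indeed, the link is the curve complex of the outside of the disk bounded by $b$, and this disk can be shrunk to its point of $V$.
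\end{enumerate}

Here is the one move that we use. Suppose that a simple closed curve $c$ misses $p$ and crosses a $p$-arc $\gamma$ transversely. Let $\delta$ be the segment of $\gamma$ from $p$ to the first crossing. To \emph{push $c$ along $\gamma$} is to replace a short piece of $c$ at this crossing by a thin finger that runs along $\delta$ and around $p$. A push removes one crossing with $\gamma$. It does not change the isotopy class of $c$ once $p$ is forgotten.

Fix a vertex $a\in A$, and let $Y\subset\CC_{n+1}$ be the full subcomplex spanned by $a$ and the vertices outside $A$.

\begin{lemma}\label{lem:flow}
The complex $Y$ is contractible.
\end{lemma}

\begin{proof}
It suffices to contract each finite subcomplex $K$ within $Y$. Let $\gamma$ be a $p$-arc surrounded by $a$. Represent the vertices of $K$ by curves transverse to $\gamma$, so that adjacent vertices have disjoint curves and the curve for $a$, if present, misses $\gamma$. Geodesics for a complete hyperbolic metric on the complement of the marked points will do.

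Among these curves take one, $c$, that crosses $\gamma$ nearest to $p$, and push it along $\gamma$ to get $c'$. Since $c\notin A$, (A1) shows that $c'$ is essential and not in $A$. The curve $c'$ can be drawn disjoint from $c$. It is also disjoint from the curves of all vertices adjacent to $c$ in $K$, because these miss $c\cup\delta$. So replacing $c$ by $c'$ changes the simplicial map $K\to Y$ by a straight-line homotopy. Adjacent vertices still have disjoint curves, and there is one crossing fewer with $\gamma$. After finitely many repetitions all the curves miss $\gamma$. Then $K$ maps into the star of $a$ in $Y$, which is a cone.
\end{proof}

By (A2), each simplex outside $Y$ consists of one vertex $b\in A-\{a\}$ and a possibly empty simplex of the link of $b$. Lemma~\ref{lem:flow} and (A3) therefore give, for every $k$, an isomorphism
\begin{equation}\label{eq:R}
R:\ \RH_k(\CC_{n+1})\ \cong\ \HH_k(\CC_{n+1},Y)\ \cong\bigoplus_{b\in A-\{a\}}\RH_{k-1}(\CC_n).
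\end{equation}
To compute the $b$-component of $R$ on a cycle, keep the simplices that contain $b$, delete $b$ from them, and forget $p$. We write $b\otimes x$ for the element $x$ of the summand indexed by $b$, and we set $a\otimes x=0$.

\subsection{The spheres $X_P$ span the homology}

\begin{lemma}\label{lem:edge}
Let $Q$ be an equator of $\Sigma_0^{n+1}$, and let $b,b'\in A$ surround its two sides at $p$. Let $P$ be the equator of $\Sigma_0^n$ obtained from $Q$ by forgetting $p$. Then
\[
R[X_Q]=\pm\, b\otimes[X_P]\ \pm\ b'\otimes[X_P].
\]
\end{lemma}

\begin{proof}
The only vertices of $X_Q$ in $A$ are $b$ and $b'$. Let $e$ be the side that $b$ surrounds. The link of $b$ in $X_Q$ is spanned by the curves of $X_Q$, other than $b$, that miss $e$. Shrinking $e$ to its endpoint in $V$ identifies these with the curves of $X_P$. So the isomorphism (A3) takes this link onto $X_P$. If $b\ne a$, the $b$-component of $R[X_Q]$ is thus a cycle on the sphere $X_P$ with all coefficients $\pm1$, that is, a fundamental cycle. The same holds for $b'$.
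\end{proof}

\begin{proposition}\label{prop:span}
For every $n\geq3$ the group $\RH_*(\CC_n)$ is spanned by the classes $[X_P]$, where $P$ runs over the equators of $\Sigma_0^n$.
\end{proposition}

\begin{proof}
For $n=3$ both $\CC_3$ and $X_P$ are empty, and the statement holds. Assume it for $n$. Let $M$ be the span of the elements $R[X_Q]$, where $Q$ runs over the equators of $\Sigma_0^{n+1}$. By \eqref{eq:R} and the inductive hypothesis, we need only show that $b\otimes[X_P]\in M$ for all $b\in A$ and all equators $P$ of $\Sigma_0^n$.

Fix $P$, and call a $p$-arc \emph{good} if the curve $b$ surrounding it satisfies $b\otimes[X_P]\in M$. An arc surrounded by $a$ is good. So it is enough to show that either all $p$-arcs are good or none is.

Let $P_0$ be any curve that misses $p$ and is isotopic to $P$ relative to $V$. A \emph{spoke} of $P_0$ is a $p$-arc whose interior misses $P_0$. Since $P_0$ bounds a disk around $p$, there is up to isotopy exactly one spoke to each point of $V$. Replacing a side of $P_0$ by the spokes to its two ends gives an equator $Q$ of $\Sigma_0^{n+1}$, which is isotopic to $P$ once $p$ is forgotten. By Lemma~\ref{lem:edge}, one of these two spokes is good exactly when the other is. Going around $P_0$, we conclude that \emph{if one spoke of $P_0$ is good, then all are}.

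Now let $\gamma$ be any $p$-arc, with finitely many transverse crossings with $P_0$. Pushing along $\gamma$ repeatedly produces curves $P_0,P_1,\dots,P_m$, where $\gamma$ is a spoke of $P_m$. Each $P_i$ is isotopic to $P$ relative to $V$, so the previous paragraph applies to it. Moreover $P_i$ and $P_{i+1}$ have a spoke in common, up to isotopy. To see this, follow $\gamma$ from $p$ to its first crossing with $P_i$, and then follow $P_i$ to the next marked point. Nudged to one side of $P_i$ this arc is a spoke of $P_i$, and nudged to the other side it is a spoke of $P_{i+1}$. Hence $\gamma$ is good exactly when the spokes of $P_0$ are good. This condition does not depend on $\gamma$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:zero}}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Write $\XX(\Sigma_0^n)=X_P$. By the Schoenflies theorem, $\MCG(\Sigma_0^n)$ is transitive on isotopy classes of equators. So Proposition~\ref{prop:span} says that $[X_P]$ generates $\RH_*(\CC_n)$ as a module.

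A simplex of $\CC_n$ has at most $n-3$ vertices, so there are no non-zero boundaries in degree $n-4$. The fundamental cycle of the embedded sphere $X_P$ is therefore non-trivial in homology.

It remains to compare definitions. In \cite{BBM}, one takes a path of $n-2$ arcs through all the marked points but one, say $q$. The sphere $X(\Sigma_0^n)$ is spanned by the curves surrounding the non-empty proper subpaths. We may take this path to be $P$ with its two sides at $q$ removed. Each curve of $X_P$ cuts off, on the side away from $q$, a string of between $2$ and $n-2$ consecutive marked points, and it surrounds the subpath through them. Every non-empty proper subpath arises in this way. Hence $X(\Sigma_0^n)=X_P$.
\end{proof}

\section{Generating spheres for the surfaces $\Sigma_g^0$ and $\Sigma_g^1$}\label{sec:higher}

In this section $g\geq2$ and $n\in\{0,1\}$.

\subsection{The sphere of a chain}\label{sec:sphere}

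A \emph{chain} is a sequence of curves $z_1,\dots,z_{2g}$, missing the marked point, in which consecutive curves cross once and the others are disjoint. Its complement is a disk, and any two chains differ by an orientation-preserving homeomorphism of $\Sigma_g^n$ (see \cite[\S1.3]{FM}).

We use the following model, which also appears in \cite{Irmer}. Take a right-angled hyperbolic polygon $G$ with sides numbered $0,\dots,2g+1$. Double it along the odd sides, and double the result along its boundary. This gives $\Sigma_g^0$, tiled by $G$ and three mirror images, with a folding map $\pi:\Sigma_g^0\to G$. Let $z_i$ be the preimage of side $i$. Then $z_1,\dots,z_{2g}$ is a chain. If $n=1$, mark the vertex between sides $2g+1$ and $0$.

By an \emph{interval} we mean a non-empty proper subset $J=\{i,i+1,\dots,j\}$ of $\{1,\dots,2g\}$. Two intervals are \emph{compatible} if they are nested, or if they are disjoint with a gap between them. Let $D$ be the complex whose simplices are the sets of pairwise compatible intervals. Matching $J$ with the pair of sides $\{i-1,j+1\}$ shows that $D\cong\Delta_{2g+2}$, a $(2g-2)$-sphere.

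Let $N_J$ be a thin regular neighborhood of $z_i\cup\dots\cup z_j$. We may take $\partial N_J=\pi^{-1}(w_J)$, where $w_J\subset G$ is an arc from side $i-1$ to side $j+1$. A \emph{selection} $s$ chooses one component $s(J)$ of $\partial N_J$ for each $J$. The \emph{standard} selection chooses the component $x_J$ that contains $w_J$. The complex $X=X(\Sigma_g^n)$ is the full subcomplex spanned by the $x_J$. This is the complex of \cite[\S4.1]{BBM}, with $G$ the top back quarter of the surface.

\begin{lemma}\label{lem:select}
Every selection defines a simplicial injection $D\to\CC(\Sigma_g^n)$. The standard selection is an isomorphism $D\to X$.
\end{lemma}

\begin{proof}
Compatible intervals have nested or disjoint neighborhoods, so their selected curves can be drawn disjointly. For the remaining assertions we may forget the marked point. Slide $w_J$ to the common perpendicular of sides $i-1$ and $j+1$. This deforms each component of $\partial N_J$ to a closed geodesic that folds onto that perpendicular. Hence $s(J)$ is essential and determines $J$. If $J$ and $J'$ are incompatible, their pairs of sides alternate, so the two perpendiculars meet. Then $x_J$ and $x_{J'}$ are represented by distinct geodesics that meet, and they cannot be made disjoint.
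\end{proof}

\subsection{The sphere of a chain generates}

Work in $\Sigma_g^1$. The arcs of a filling system span $\HH_1(\Sigma_g^0;\Z/2)$, so $\AC_\infty$ contains the $(2g-2)$-skeleton of $\AC$. For an ordered system $\phi$ of $2g$ arcs, let $[\phi]\in\RH_{2g-2}(\AC_\infty)$ be the class of $\partial\phi$. These classes span the group, since $\AC$ is contractible, and $[\phi]=0$ if $\phi$ does not fill. If $d$ is a further arc disjoint from $\phi$, then $\partial\partial=0$ gives
\begin{equation}\label{eq:rel}
[\phi]=\sum_{e\in\phi}\pm[\phi_e],\qquad\text{where $\phi_e$ is $\phi$ with $e$ replaced by $d$.}
\end{equation}
This holds trivially when $d$ is isotopic to an arc of $\phi$, if terms with a repeated arc are read as zero.

Let $B$ be a small round disk containing the marked point. Each arc meets $\partial B$ in two points, which we join by a straight \emph{chord}, arranged to miss the marked point. Two arcs \emph{cross} if their chords do, or equivalently if their mod $2$ intersection number is $1$. Let $\Gamma(\phi)$ be the graph with vertex set $\phi$ whose edges are the crossing pairs.

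\begin{lemma}[after Broaddus \cite{Broaddus}]\label{lem:path}
The group $\RH_{2g-2}(\AC_\infty)$ is spanned by the classes $[\phi]$ for which $\Gamma(\phi)$ is a path.
\end{lemma}

\begin{proof}
We need only consider filling systems $\phi$ of $2g$ arcs. Such a system is a basis of mod $2$ homology, and its complement is a single disk. Hence any chord of $B$ with ends off $\phi$ is the chord of a simple based loop $d$ disjoint from $\phi$.

\emph{If $\Gamma(\phi)$ is disconnected, then $[\phi]=0$.} In this case some chord misses all the chords of $\phi$ and has some of them on each side. Its loop $d$ crosses no arc of $\phi$, so it is null-homologous mod $2$ and separates the surface. It has arcs of $\phi$ on both sides, so it bounds no disk. No system $\phi_e$ spans mod $2$ homology, so none fills, and \eqref{eq:rel} gives $[\phi]=0$.

A \emph{tail} of length $k$ is a sequence of distinct arcs $e_1,\dots,e_k$ of $\phi$ such that, for $i<k$, the arcs crossing $e_i$ are exactly its neighbors in the sequence. Any one arc is a tail of length $1$, and a tail of length $2g$ makes $\Gamma(\phi)$ a path. Suppose $\phi$ has a tail of length $k<2g$. Take a short chord cutting off one end of $e_1$. Its loop $d$ crosses $e_1$ and no other arc of $\phi$; in particular it bounds no disk. Consider the terms of \eqref{eq:rel}. If $e=e_i$, then $d,e_1,\dots,e_{i-1}$ cross none of the other $2g-i>0$ arcs of $\phi_e$, so $[\phi_e]=0$. For every other $e$, the system $\phi_e$ has the tail $d,e_1,\dots,e_k$ of length $k+1$. The lemma follows by downward induction on $k$.
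\end{proof}

\begin{proposition}\label{prop:gen}
The class of $X(\Sigma_g^n)$ is non-trivial and generates $\RH_*(\CC(\Sigma_g^n))$ as a $\MCG(\Sigma_g^n)$-module.
\end{proposition}

\begin{proof}
First let $n=1$. Suppose that $\Gamma(\phi)$ is a path $e_1,\dots,e_{2g}$. Replacing each $e_i\cap B$ by its chord produces a chain. After applying a mapping class, we may assume that this is the chain $z_1,\dots,z_{2g}$. We claim that $\Phi_*[\phi]=\pm[X]$.

Identify the simplices of $\partial\phi$ with the non-empty proper subsets $\alpha\subset\{1,\dots,2g\}$. For a simplex $\sigma$ of $D$, let $u(\sigma)$ be the union of its intervals. This is a proper subset, since the maximal intervals of $\sigma$ are proper and have gaps between them. Thus $u$ is an order-preserving map from the simplices of $D$ to those of $\partial\phi$. The simplices with $u(\sigma)\subset\alpha$ form a cone, whose apex is any maximal interval in $\alpha$. By the fiber lemma, $u:D\to\partial\phi$ is a homotopy equivalence of spheres.

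Let $K_\alpha\subset\CC(\Sigma_g^1)$ be the full subcomplex on the curves that can be isotoped into $N(\alpha)$. It grows with $\alpha$, and it is a cone with apex any essential boundary curve of $N(\alpha)$. By the definition of $\Phi$, the map $\Phi\circ u$ sends $\sigma$ into $K_{u(\sigma)}$. So does the standard selection, because $N(\alpha)$ may be taken to contain $B$, and then it contains $N_J$ for all $J\subset\alpha$. By the carrier lemma the two maps are homotopic, which proves the claim.

By Lemma~\ref{lem:path} and Known Result~\ref{fact:harer}(b), the translates of $[X]$ span $\RH_{2g-2}(\CC(\Sigma_g^1))$. By (d), this group is non-zero and is all of the reduced homology. The case $n=0$ follows from (c), since forgetting the marked point is equivariant and maps $X(\Sigma_g^1)$ isomorphically onto $X(\Sigma_g^0)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:higher}}

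\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Part (i) is Proposition~\ref{prop:gen}. We turn to (iii), writing $x_{123}$ for $x_{\{1,2,3\}}$, and so on.

Let $g\geq3$. Change the standard selection by choosing the other boundary curve $x'_{123}$ of $N_{123}$. By Lemma~\ref{lem:select} this gives a simplicial injection of $X$ that moves only $x_{123}$. The same lemma shows that $x_{123}$ and $x_{345}$ intersect. Their images $x'_{123}$ and $x_{345}$ are disjoint, since they lie in opposite halves of the surface cut along the odd curves $z_1,z_3,\dots,z_{2g+1}$. So no homeomorphism induces the injection.

Let $(g,n)=(2,1)$. The neighbors of $x_{12}$ in $X$ are $z_1$, $z_2$, $z_4$ and $x_{123}$. The last two cross once and miss $N_{12}$. Let $y$ be the boundary of a thin neighborhood of $z_4\cup x_{123}$. Then $y$ misses all four neighbors, and $y$ and $x_{12}$ cobound an annulus containing the marked point. Thus $y\neq x_{12}$, but the two curves agree when the marked point is forgotten, so $y$ is not a vertex of $X$. Replacing $x_{12}$ by $y$ therefore gives a simplicial injection of $X$. No homeomorphism induces it, because one that preserves the classes of $z_1$ and $z_2$ also preserves the class of $x_{12}=\partial N_{12}$.

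The inclusion in (ii) is a comparison of definitions, exactly as in \cite[\S4.2]{BBM}. The vertices of $X$ are chain curves and boundary curves of neighborhoods of subchains, and they are among the curves from which $\XX$ is assembled in \cite{AL}. (For $n=0$ they lie in the families $\mathfrak C$, $\mathfrak S$ and $\mathfrak B$ of \cite[\S5]{AL}.) The inclusion is proper because $\XX$ is rigid \cite{AL} and $X$ is not.
\end{proof}

\end{document}
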